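# Long-time asymptotics of trigonometric shock waves for the Kaup–Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kaup–Boussinesq system with positive dispersion for initial data joining a uniform state to a trigonometric periodic wave. Ivanov and Kamchatnov predicted from the Whitham equations that such a step evolves into a trigonometric shock wave. We prove this by inverse scattering, for an arbitrary smooth junction and for the sharp step, and obtain the asymptotics along all but finitely many rays $x/t=\mathrm{const}$. The error inside the shock is $O(t^{-1+\varepsilon})$. We also find the phase of the oscillations and show that it contains a term growing as $\log t$, which the modulation solution misses.

## I. Introduction

In a dispersive medium, a step in the initial data usually spreads into an expanding region of rapid oscillations. Following Gurevich and Pitaevskii [1], such dispersive shock waves are described by self-similar solutions of the Whitham modulation equations [2,3]. This description is formal and leaves the phase undetermined. For cnoidal shocks of the Korteweg–de Vries (KdV), modified KdV and nonlinear Schrödinger equations, it has been justified and completed [4–6] by the steepest descent method of Deift and Zhou [7]. Modulation theory also predicts trigonometric, or contact, shocks, in which two Riemann invariants coincide although the amplitude is finite [8,9].

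We consider these shocks for the Kaup–Boussinesq (KB) system [10] with positive dispersion,

$$h_t+(hu)_x-\tfrac14u_{xxx}=0,\qquad u_t+uu_x+h_x=0.\tag{1}$$

Its Riemann problem for uniform states was treated by the Whitham method in Ref. [11]. Riemann–Hilbert problems for its spectral operator with decaying potentials were formulated in Ref. [12]. The rigorous theory is surveyed in Ref. [13], and asymptotic stability of solitary waves is studied in Ref. [14]. Ivanov and Kamchatnov [15] placed a trigonometric wave on one side of the step. They found a trigonometric shock solution of the Whitham equations and compared it with numerical solutions. We know of no published proof of their prediction or calculation of its phase.

Here we obtain both from the exact equations. The mechanism is that the reflection coefficient exceeds one in modulus on an interval of the spectrum. The parabolic cylinder contribution of a stationary point [7,16] normally decays as $t^{-1/2}$, but on this interval it is of order one and forms the shock. A similar effect is known for singular solutions of the second Painlevé equation [17], and complex exponents alter the decay rate for the nonlocal Schrödinger equation [18].

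We work with the inverse scattering solution, which coincides with any classical solution having the prescribed behavior at infinity. We show that its singularities, if it has any, are isolated points. We do not prove that there are none.

## II. Periodic solutions and the inverse problem

The system (1) is the compatibility condition of

$$\psi_{xx}=\mathcal A\psi,\quad \psi_t=\mathcal B\psi_x-\tfrac12\mathcal B_x\psi,\qquad \mathcal A=h-(\lambda-u/2)^2,\quad \mathcal B=-\lambda-u/2.\tag{2}$$

After a Galilean transformation and a rescaling, the uniform state (plateau) is $h=1$, $u=0$. We put

$$\lambda=\tfrac12(z+1/z),\qquad k=\tfrac12(z-1/z),\qquad \theta=k(x-\lambda t).\tag{3}$$

The closed upper half-plane $\overline{\mathbb C}_+$ of $z$ covers the whole $\lambda$-plane, and $z=0,\infty$ correspond to $\lambda=\infty$. We write

$$f^*(z)=f(1/z),\qquad f^\#(z)=\overline{f(1/\bar z)},\qquad W(f,g)=fg_x-f_xg.$$

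Corresponding values of $z,\lambda,k$ carry the same subscript, and $c$ denotes positive constants.

### A. Periodic solutions

On the plateau, (2) has the solutions $e^{\pm i\theta}$. Define

$$\mathcal U(\lambda,\Theta)=\frac{2(\lambda^2-1)}{\lambda-\cos\Theta},\qquad \mathcal H(\lambda,\Theta)=1+\lambda\,\mathcal U-\tfrac12\mathcal U^2.\tag{4}$$

The trigonometric wave of Ref. [15] with Riemann invariants $-1,1,\lambda_0,\lambda_0$, where $\lambda_0>1$ and $z_0>1$, is

$$(h,u)=(\mathcal H,\mathcal U)(\lambda_0,\Theta_0),\qquad \Theta_0=2k_0(x-\lambda_0t)+\vartheta_0.\tag{5}$$

For this wave, (2) is solved by

$$\psi^{\rm tr}=(\alpha z+\bar\alpha)e^{i\theta},\qquad \alpha=\frac{z_0e^{-i\Theta_0/2}-e^{i\Theta_0/2}}{|z_0e^{-i\Theta_0/2}-e^{i\Theta_0/2}|}.$$

This is checked by substitution, using $u=2\lambda_0+\alpha^2+\bar\alpha^2$, $\alpha_x=-iu\alpha/2$ and $\alpha_t=-\lambda_0\alpha_x$. The same relations give

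$$W(\psi^{{\rm tr}*},\psi^{\rm tr})=2ikd,\quad d:=2(\lambda-\lambda_0),\qquad \psi^{{\rm tr}*}(z_0)=e^{i\vartheta_0}z_0^{-1}\psi^{\rm tr}(z_0).\tag{6}$$

### B. Scattering data

Let the initial data be real and smooth. We assume that they equal the plateau for $x\le-\ell$ and the wave (5) for $x\ge\ell$. They are arbitrary in between. The second type of step in Ref. [15] follows by the symmetry $(x,u)\to(-x,-u)$.

At $t=0$, let $\varphi$ and $\psi$ solve the first equation (2), with $\varphi=e^{-ikx}$ for $x\le-\ell$ and $\psi=\psi^{\rm tr}$ for $x\ge\ell$. Both are holomorphic for $z\ne0$. Write

$$\psi=A\varphi^*+B\varphi,\qquad R=B/A.$$

The coefficients $A,B$ are holomorphic for $z\neq0$, apart from possible simple poles at $z=\pm1$ that cancel in $A+B$. From $\varphi^\#=\varphi$, $\psi^\#=\psi/z$ and (6), we obtain $A^\#=A/z$, $B^\#=B/z$ and

$$AA^*-BB^*=d,\qquad (A^*,B^*)=e^{i\vartheta_0}z_0^{-1}(B,A)\ \text{ at }z=z_0.\tag{7}$$

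Hence the function $w=1-RR^*=d/(AA^*)$ satisfies, for real $z$,

$$w=1-|R|^2=\frac{(z-z_0)(z-1/z_0)}{|A|^2}.\tag{8}$$

Thus $|R|>1$ precisely for $1<\lambda<\lambda_0$, whatever the shape of the junction. On the real axis we put $\nu=-\frac1{2\pi}\log|w|$.

We use the standard Liouville–Green estimates [19] for large $|\lambda|$:

$$A=A_\infty z\,[1+O(1/z)]\quad(z\to\infty\text{ in }\overline{\mathbb C}_+),\qquad |A_\infty|=1,\qquad |B|\le c(1+|z|)e^{c|\operatorname{Im}k|}.\tag{9}$$

The behavior of $A$ at $z=0$ follows by symmetry. In the same limit, $\varphi e^{i\theta}$ and $\psi e^{-i\theta}/A$ are bounded in $\overline{\mathbb C}_+$, their product tends to $1$, and their $x$-derivatives are $O(\lambda)$. For smooth data, $R$ and its derivatives decay faster than any power of $\lambda$ on the real axis.

By (9), $A$ has finitely many zeros $z_j$ in $\overline{\mathbb C}_+$. They may be real, complex or multiple.

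### C. Inverse problem

We state the inverse problem as a growth condition.

**(P)** Find $\Phi(z)$, holomorphic for $z\ne0$, such that, with $\Psi=A\Phi^*+B\Phi$, the functions

$$p=\Phi e^{i\theta},\qquad q=\Psi e^{-i\theta}/A$$

are bounded near $0$ and $\infty$ in $\overline{\mathbb C}_+$.

The function $\Psi$ is automatically holomorphic at $z=\pm1$. We call $(x,t)$ *regular* if $\Phi=0$ is the only solution for which $q\to0$ as $z\to i\infty$.

**Proposition.** *The regular points form an open subset of the half-plane $t\ge0$ that contains the line $t=0$. At a regular point, (P) has a solution with $pq\to1$ as $z\to i\infty$, unique up to sign. The expansion*

$$pq=1+\frac{u}{2\lambda}+\frac{u^2+2h-2}{4\lambda^2}+O(\lambda^{-3})\tag{10}$$

*defines a smooth real solution of (1) with the given initial values.*

*Suppose that a smooth solution with these initial values exists for $0\le t<T$. Suppose that it approaches the plateau and the wave (5) faster than any power of $|x|$, with its derivatives and locally uniformly in $t$. Then the strip $0\le t<T$ is regular and the two solutions coincide there.*

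*Proof.* (i) Let $\Omega\subset\mathbb C_+$ consist of two smooth domains that coincide with $\mathbb C_+$ near $0$ and near $\infty$, and whose closures avoid $\pm1$ and the $z_j$. We have $q-p^*=rp$ with $r=Re^{-2i\theta}$. By Plemelj's formula, (P) is equivalent to the equation $g=g(\infty)+Kg$ for the restriction $g$ of $p^*$ to the exterior of $\Omega$, where

$$Kg(z)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{r\,g^*\,ds}{s-z}=\frac1\pi\iint_\Omega\frac{g^*\,\bar\partial\tilde r}{s-z}\,d^2s.\tag{11}$$

Here $\tilde r$ is a smooth extension of $r|_{\partial\Omega}$, flat at $0$ and $\infty$, such that $\bar\partial\tilde r$ vanishes to infinite order on $\partial\Omega$. The second form of (11) is Stokes' formula.

The kernel in this form is smooth up to the boundary. Therefore $K$ is compact on bounded holomorphic functions, is smoothing, and depends smoothly on $(x,t)$. A point is regular exactly when $I-K$ is invertible, so the regular set is open. On it the solution is unique up to a factor, and $p,q$ have differentiable expansions at $0$ and $\infty$.

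The function $\Phi^\#$ also solves (P), with $p^\#,q^\#$ in place of $p,q$. Hence $p(\infty)=q(0)\ne0$ for a nonzero solution, and we can normalize $(pq)(\infty)=1$.

(ii) We now use the usual argument for Baker–Akhiezer functions [20]. Allow $p,q$ to grow polynomially in $\lambda$, and set

$$[\Phi_1,\Phi_2]=\frac{\Phi_1\Phi_2^*-\Phi_1^*\Phi_2}{2ik}=\frac{p_1q_2-q_1p_2}{2ik}.$$

The first form shows that this is an entire function of $\lambda$, and the second that it is a polynomial. For the normalized solution, $[\Phi,\Phi_x]=pq+O(1/\lambda)$, so $[\Phi,\Phi_x]=1$. Cramer's rule gives

$$F=[F,\Phi_x]\,\Phi+[\Phi,F]\,\Phi_x.\tag{12}$$

Taking $F=\Phi_{xx}$ yields $\Phi_{xx}=\mathcal A\Phi$ with a polynomial $\mathcal A=-\lambda^2+O(\lambda)$. This defines $h$ and $u$ as in (2).

The function $G=pq$ is a product of two solutions with Wronskian $2ik$, so $\frac12GG_{xx}-\frac14G_x^2-\mathcal AG^2=k^2$. Thus $G=k/\sqrt{-\mathcal A}+O(\lambda^{-3})$, which is (10).

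For $F=\Phi_t$, the coefficient of $\Phi_x$ in (12) is the polynomial $-\lambda G+O(1/\lambda)=\mathcal B$. The coefficient of $\Phi$ is $-\mathcal B_x/2$, because $[\Phi,\Phi_x]$ is constant. Both equations (2) therefore hold, and so does (1). Finally, $[\Phi^\#,\Phi^\#_x]=1$ gives $\Phi^\#=\pm\Phi$, so $h$ and $u$ are real.

(iii) At $t=0$ the function $\varphi$ solves (P), and $[\varphi,\varphi_x]=1$. For any other solution $\Phi$, the polynomial $[\varphi,\Phi]$ tends to zero and $[\Phi,\varphi_x]$ is bounded. By (12), $\Phi$ is a constant multiple of $\varphi$. Hence the point is regular and the initial data are recovered.

For a classical solution on a strip, the Jost solutions satisfy both equations (2), since their asymptotic forms do. They are therefore the evolutions of $\varphi,\psi$ under (2). In particular, they are holomorphic for $z\ne0$ and are related by the same $A,B$. They obey the same Liouville–Green estimates, so the preceding argument applies at every $t<T$. ∎

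## III. Trigonometric shock wave

### A. Asymptotic formulas

Put $\xi=x/t$. Then

$$\operatorname{Im}\theta=t(\xi-v)\operatorname{Im}k,\qquad v(z)=\frac{|z|^2+|z|^{-2}}{|z|+|z|^{-1}}\cos\arg z.$$

On the real axis $v=2\lambda-1/\lambda$, which is the Whitham velocity of the two coinciding invariants. For $|\xi|>1$, the phase $\theta$ has the real stationary points $z_\xi^{\pm1}$, where $|z_\xi|>1$ and

$$\lambda_\xi=\tfrac14\Big(\xi+\operatorname{sgn}\xi\,\sqrt{\xi^2+8}\Big).$$

The predicted shock occupies $1<\xi<s_+=2\lambda_0-1/\lambda_0$. We call the finitely many values $\xi=\pm1,\ s_+,\ v(z_j)$ *exceptional*.

Let $C$ be the curve $v=\xi$ in $\mathbb C_+$, oriented with the region $v>\xi$ on its right. For $|\xi|<1$ it runs from $0$ to $\infty$. For $|\xi|>1$ it consists of an arc from $0$ to $1/z_\xi$ and an arc $C_1$ from $z_\xi$ to $\infty$. Define

$$S=i\sqrt{(z-z_0)(z-1/z_0)},\qquad L=\log(A/S).$$

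Here $S\sim iz$ has the cut $[1/z_0,z_0]$, and $L$ is continuous on each arc. For $1<\lambda<\lambda_\xi$ put

$$\sigma(\lambda)=-\frac k\pi\operatorname{Re}\int_{C_1}\frac{L(s)\,ds}{s\,(\lambda(s)-\lambda)}.\tag{13}$$

This does not depend on the branch of $L$. If no $z_j$ has $v(z_j)\ge\xi$, we can move $C_1$ to the real axis, where $\operatorname{Re}L=\pi\nu$. Then

$$\sigma(\lambda)=-k\int_{\lambda_\xi}^\infty\frac{\nu(\lambda')\,d\lambda'}{\sqrt{\lambda'^2-1}\,(\lambda'-\lambda)}.$$

**Theorem.** *The solution (10) extends real-analytically to all of $t>0$ except a discrete set of points. Let $\varepsilon>0$, and let $\xi$ range over a compact set of non-exceptional values. Then $(x,t)$ is regular for large $t$, and the following estimates hold uniformly.*

*(a) For $\xi<1$, $(h,u)=(1,0)+O(t^{-1/2+\varepsilon})$. The error is exponentially small if $|\xi|<1$.*

*(b) For $1<\xi<s_+$,*

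$$(h,u)=(\mathcal H,\mathcal U)(\lambda_\xi,\Theta)+O(t^{-1+\varepsilon}),\tag{14}$$

*where, with $\nu_\xi=\nu(z_\xi)=-\frac1{2\pi}\log(|R(z_\xi)|^2-1)$,*

$$\begin{aligned}\Theta={}&2k_\xi(x-\lambda_\xi t)-\nu_\xi\log\frac{2t(2\lambda_\xi^2+1)}{\lambda_\xi k_\xi}+\frac\pi2+\arg\Gamma\big(\tfrac12+i\nu_\xi\big)\\&-\arg\big[A(z_\xi)B(z_\xi)\big]+2\lim_{\lambda\uparrow\lambda_\xi}\big[\sigma(\lambda)-\nu_\xi\log(\lambda_\xi-\lambda)\big].\end{aligned}\tag{15}$$

*(c) For $\xi>s_+$, $(h,u)=(\mathcal H,\mathcal U)(\lambda_0,\Theta)+O(t^{-1/2+\varepsilon})$ with $\Theta=\Theta_0+2\sigma(\lambda_0)$.*

Keeping only the first term of (15) gives the profile of Ref. [15]. By (8), $\nu$ is analytic away from the zeros of $A$ and unbounded as $\lambda\to\lambda_0$. It therefore vanishes only on isolated rays. On every other ray, no time-independent phase correction makes the Whitham profile a pointwise approximation: the crests drift from it by $\nu_\xi\log t/(2k_\xi)$ to leading order.

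The proof occupies Secs. III B–E. All choices in it can be made uniformly on the compact set of $\xi$.

### B. Deformation of the contour

For small $\eta>0$ consider the curve $\Sigma=\{v-\xi=\eta\operatorname{Im}k\}$. It separates the domains

$$\Omega_\psi=\{v-\xi<\eta\operatorname{Im}k\},\qquad \Omega_\varphi=\{v-\xi>\eta\operatorname{Im}k\}.$$

On $\Sigma$ we have $|e^{-2i\theta}|=e^{-2\eta t(\operatorname{Im}k)^2}$. The curve meets the real axis only at $z_\xi^{\pm1}$, when $|\xi|>1$, and it approaches $0$ and $\infty$ in non-real directions. We take $\eta$ so small that $\Sigma$ is smooth and $A$ has no zeros in the closure of

$$\Pi=\Omega_\psi\cap(1/\Omega_\varphi)=\{|v-\xi|<\eta\operatorname{Im}k\}.$$

We have $SS^*=d$ and $S^\#=S/z$, so we can choose $L$ with $L^\#=L$. For $|\xi|<1$ this may require changing the sign of $S$. Set

$$\chi(z)=\frac1{2\pi i}\int_CL(s)\Big(\frac1{s-z}-\frac1{s-1/z}\Big)ds.$$

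Then $\chi^*=-\chi$, and $\chi$ jumps by $L$ across $C$. Since $|A_\infty|=1$, we have $L(0)=-L(\infty)$. The logarithmic terms of $\chi$ at $0$ and $\infty$ therefore cancel, and $\chi$ is bounded there.

For $|\xi|>1$, the identity $L(z_\xi)+L(1/z_\xi)=2\pi\nu_\xi$ gives

$$\chi=i\nu_\xi\log(z-z_\xi)+O(1),\qquad z\to z_\xi.\tag{16}$$

For $1<z<z_\xi$, the two arcs of $C$ combine to give $\chi=i\sigma$.

Let $y=1,\ z_\xi,\ z_0$ in cases (a), (b), (c), respectively. Let $b=(z-y)/(yz-1)$, with $b^{1/2}$ cut along $[1/y,y]$. Define

$$\Lambda=Se^{\chi}b^{-1/2}\quad(v<\xi),\qquad \Delta=e^\chi b^{-1/2}\quad(v>\xi).$$

The cuts of $S$ and $b^{-1/2}$ cancel in the region $v<\xi$. Thus $\Lambda$ and $\Delta$ are holomorphic and have no zeros, with one exception: in case (c), $\Lambda=i\sqrt{z_0}\,(z-1/z_0)e^\chi$ vanishes at $1/z_0$. They satisfy

$$\Lambda\Lambda^*=d,\qquad \Delta\Delta^*=1,\qquad \Lambda\Delta^*=A.\tag{17}$$

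The last relation holds on $C$. We impose it throughout $\Pi$, which continues $\Lambda$ to $\Omega_\psi$ and $\Delta$ to $\Omega_\varphi$. Near $0$ and $\infty$, $|\Lambda|\asymp1+|z|$ and $|\Delta|\asymp1$.

Now put

$$m=\Psi e^{-i\theta}/\Lambda\ \text{ in }\Omega_\psi,\qquad m=\Phi^*e^{-i\theta}/\Delta\ \text{ in }\Omega_\varphi.$$

We use the identities

$$\Psi=A\Phi^*+B\Phi,\qquad d\,\Phi^*=A^*\Psi-B\Psi^*.\tag{18}$$

Together with (17), they show that $m_+-m_-=Je^{-2i\theta}m^*$ on $\Sigma$, where the plus side is $\Omega_\psi$ and

$$J=\frac{B}{A\Delta^2}\ \text{ in }\mathbb C_+,\qquad J=\frac{Bd}{A^*\Lambda^2}\ \text{ in }\mathbb C_-.\tag{19}$$

In $\Omega_\varphi\cap\mathbb C_+$ and $\Omega_\psi\cap\mathbb C_-$ we have $|v|\ge c|\lambda|$ for large $\lambda$. By (9), $Be^{-2i\theta}/(1+|z|)$ is bounded there. So (18) shows that $m$ is bounded near $0$ and $\infty$ exactly when the growth conditions of (P) hold.

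In case (c), $m$ may have a simple pole at $1/y$. By (7), $\Psi^*(z_0)=e^{i\vartheta_0}\Psi(z_0)/z_0$, which is equivalent to

$$\operatorname*{Res}_{z=y}m^*=-(y^2-1)\,e^{i\Theta}\,m(y),\qquad \Theta=\Theta_0+2\sigma(\lambda_0).\tag{20}$$

These steps are reversible. Given $m$, the identities (18) define $\Phi^*$ in $\Pi$ and in $\Omega_\psi\cap(1/\Omega_\psi)$, and the jump relation joins the pieces. No poles arise at $\pm1$, because $\Psi=\Psi^*$ there and the residues of $A^*$ and $B$ agree. In case (c), none arise at $z_0^{\pm1}$, by (7) and (20). The stationary points are treated next.

Finally, $mm^*=pq$ in $\Pi$, and $\Pi$ contains $iY$ for large $Y>0$.

### C. The stationary point

Let $|\xi|>1$, and let $D$ be a small fixed disc centered at $z_\xi$. Introduce the conformal coordinate $\zeta$, increasing along the real axis, by $\theta=\theta(z_\xi)-\zeta^2/4$. Then $|\zeta|\asymp\sqrt t$ on $\partial D$, and

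$$\zeta^2\simeq\frac{2t(2\lambda_\xi^2+1)}{\lambda_\xi k_\xi}(\lambda-\lambda_\xi)^2\qquad(z\to z_\xi).\tag{21}$$

In $D$, let $\delta=\Delta$ where $v>\xi$. Where $v<\xi$, let $\delta=\Lambda/A$ in $\mathbb C_+$ and $\delta=\Lambda A^*/d$ in $\mathbb C_-$. This function is holomorphic except on the cut $\zeta\le0$, where its upper value is $w$ times its lower value.

Continue $\nu$ holomorphically from the real axis, and put

$$\kappa=i\nu-\tfrac12\ \text{ in case (b)},\qquad \kappa=i\nu\ \text{ otherwise}.$$

Then $e^{2\pi i\kappa}=w$. By (16) and the definition of $b$, the function

$$N=e^{i\theta(z_\xi)}\,\delta\,\zeta^{-\kappa}$$

is holomorphic and nonzero in $D$, and $|N|^2\asymp t^{-\operatorname{Re}\kappa(z)}$. We take $D$ so small that $|\operatorname{Re}\nu'|$ and the variation of $\kappa$ are controlled, specifically $|\kappa(z)-\kappa(z_\xi)|<\varepsilon/4$.

Write $X=\Phi^*$, $Y=\Phi$, $\tilde X=X+RY$ and $\tilde Y=Y+R^*X$. The curves $\Sigma$, $1/\Sigma$ and the cut divide $D$ into five sectors. Going counterclockwise from the right, the pair $(me^{i\theta}\delta,\ m^*e^{-i\theta}/\delta)$ equals

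$$(X,Y),\quad(\tilde X,Y),\quad(\tilde X,\tilde Y/w),\quad(\tilde X/w,\tilde Y),\quad(X,\tilde Y).\tag{22}$$

Each pair is obtained from $(X,Y)$ by a matrix of determinant one.

We compare these pairs with parabolic cylinder functions:

$$U_a=e^{-i\pi a/4}D_a(e^{i\pi/4}\zeta),\qquad V_a=e^{-i\pi(a+1)/4}D_{-a-1}(e^{-i\pi/4}\zeta),$$

$$\tilde U_a=e^{3i\pi a/4}D_a(e^{-3i\pi/4}\zeta),\qquad \tilde V_a=e^{3i\pi(a+1)/4}D_{-a-1}(e^{3i\pi/4}\zeta).$$

The following classical facts [21] hold uniformly for bounded $a$, in closed subsectors.

- $U_a$ and $\tilde U_a$ equal $\zeta^ae^{-i\zeta^2/4}[1+O(\zeta^{-2})]$ for $\arg\zeta$ in $(-\pi,\frac\pi2)$ and $(0,\frac{3\pi}2)$, respectively.
- $V_a$ and $\tilde V_a$ equal $\zeta^{-a-1}e^{i\zeta^2/4}[1+O(\zeta^{-2})]$ for $\arg\zeta$ in $(-\frac\pi2,\pi)$ and $(-\frac{3\pi}2,0)$, respectively.

The connection formulas are $\tilde U_a=U_a-g_aV_a$ and $\tilde V_a=V_a-g_a'U_a$, with

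$$g_a=\frac{\sqrt{2\pi}\,e^{i\pi a/2+3i\pi/4}}{\Gamma(-a)},\qquad g'_a=\frac{\sqrt{2\pi}\,e^{i\pi a/2-i\pi/4}}{\Gamma(1+a)},\qquad g_ag_a'=1-e^{2\pi ia}.$$

For $a=\kappa$ and $a=\kappa-1$, the last product equals $RR^*$.

Put $\beta_1=R^*/g'_\kappa$ and $\beta_2=R/g_{\kappa-1}$. These are holomorphic in $D$. The transformations (22), applied to the pairs $(U_\kappa,-\beta_1V_\kappa)$ and $(-\beta_2U_{\kappa-1},V_{\kappa-1})$, replace $U,V$ by $\tilde U,\tilde V$ in just the sectors where the latter have the stated asymptotics. The factors $1/w$ restore the principal branch of the power of $\zeta$.

Define a new unknown $n$. It equals $m$ outside $D\cup(1/D)$, and inside it is given by the determinants

$$n=N^{-1}(XV_{\kappa-1}+\beta_2YU_{\kappa-1}),\qquad n^*=N(YU_\kappa+\beta_1XV_\kappa),\qquad z\in D.$$

Both are holomorphic in $D$. Determinants are unchanged by (22), so evaluating them sector by sector gives, on $\partial D$,

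$$\begin{aligned}n&=m\,[1+O(t^{-1})]+\beta_2N^{-2}\zeta^{-1}m^*\,[1+O(t^{-1})],\\ n^*&=m^*[1+O(t^{-1})]+\beta_1N^{2}\zeta^{-1}m\,[1+O(t^{-1})].\end{aligned}\tag{23}$$

The map $(X,Y)\mapsto(n,n^*)$ has a holomorphic determinant equal to $1+O(t^{-1})$ on $\partial D$, hence in $D$. So it is invertible, and the problem for $n$ is equivalent to (P).

In cases (a) and (c), the off-diagonal coefficients in (23) are $O(t^{-1/2+\varepsilon})$.

In case (b), the first of them is $O(t^{-1+\varepsilon})$, but the second does not decay. It equals $Q/(z-y)$, where

$$Q=\beta_1N^2(z-y)/\zeta=O(t^{\varepsilon/4})$$

is holomorphic in $D$. We remove it by replacing $n^*$ in $D$ with $n^*-Qn/(z-y)$. The jumps on the circles become $O(t^{-1+\varepsilon})$, and $n$ acquires a simple pole at $1/y$, with $\operatorname{Res}_yn^*=-Q(y)n(y)$.

It remains to compute $Q(y)$. At $z=y$ we have $|R|^2=1+e^{-2\pi\nu}$ and $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$. Therefore

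$$\beta_1=\frac{i\bar R\,e^{\pi\nu/2}\,\Gamma(\frac12+i\nu)}{\sqrt{2\pi}},\qquad|\beta_1|=1.$$

On the upper side of the cut, $S^2=e^{-2\pi\nu}|A|^2$, and so

$$\delta^2=e^{-2\pi\nu-2i\arg A+2i\sigma}\,\frac{yz-1}{z-y},\qquad \zeta^{-2\kappa-1}=e^{2\pi\nu}|\zeta|^{-2i\nu}.$$

Letting $z\uparrow y$ and using (21), we find $Q(y)=(y^2-1)e^{i\Theta}$ with $\Theta$ given by (15). Thus in both cases (b) and (c), $n$ satisfies the residue condition (20) with the corresponding real phase $\Theta$.

### D. Solution of the reduced problem

Let $\rho$ be the jump of $n$ on the two circles and on the part of $\Sigma$ outside them. For $|\xi|<1$ there are no circles and $n=m$. Let $\hat\rho$ be the Cauchy integral of $\rho$. By Liouville's theorem, $n=M+\hat\rho$, where

$$M=c_1\ \text{ in case (a)},\qquad M=\frac{c_1z+c_2}{z-1/y}\ \text{ in cases (b), (c)}.$$

The residue condition reads

$$(y-e^{i\Theta})\,c_2=(ye^{i\Theta}-1)\,c_1+(y-1/y)\,e^{i\Theta}\hat\rho(y).\tag{24}$$

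Since $|y-e^{i\Theta}|\ge y-1>0$, it determines $c_2$ with bounds independent of $\Theta$. This is why the asymptotics has no singular phases.

The jump $\rho$ is a linear combination of boundary values of $n$ and $n^*$. On the circles its coefficients are $O(\epsilon_t)$, where $\epsilon_t$ is the error stated in the theorem. On the rest of $\Sigma$ they are $O(e^{-ct(1+|\lambda|^2)})$, by (9) and (19).

Cauchy operators are bounded in $L^2$ on this contour together with its image under $z\mapsto1/z$. The Gaussian factor absorbs the Jacobian of that map. Hence, for large $t$ and given $c_1=n(\infty)$, the equation for $\rho$ is a contraction in $L^2$.

If $c_1=0$, its only solution is zero, so $(x,t)$ is regular. If $c_1=1$, then $\|z^j\rho\|_{L^1}=O(\epsilon_t)$ for every fixed integer $j$. So $\hat\rho(y)$ and the expansion coefficients of $\hat\rho$ at $0$ and $\infty$ are $O(\epsilon_t)$.

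The normalized product in (10) is $nn^*/[n(0)n(\infty)]$. In case (a), its coefficients differ from those of the constant $1$ by $O(\epsilon_t)$.

In cases (b) and (c), (24) gives $c_2=(ye^{i\Theta}-1)/(y-e^{i\Theta})+O(\epsilon_t)$. Put $\lambda_y=\frac12(y+1/y)$. Then

$$\frac{MM^*}{M(0)M(\infty)}=1+\frac{2\lambda_y+c_2+1/c_2}{2(\lambda-\lambda_y)},\qquad 2\lambda_y+c_2+\frac1{c_2}=\mathcal U(\lambda_y,\Theta)+O(\epsilon_t).$$

Comparison with (10) gives $u=\mathcal U+O(\epsilon_t)$ and $h=1+\lambda_yu-u^2/2+O(\epsilon_t)$. This proves (a)–(c).

### E. Singular points

Fix a non-exceptional $\xi_0\in(-1,1)$, and keep its $\Sigma,\Lambda,\Delta$ for all $(x,t)$ with $t>0$. The reduction of Sec. III B remains valid and gives

$$\rho=Je^{-2i\theta}\,[\,m(\infty)+\hat\rho^*\,]\quad\text{on }\Sigma.\tag{25}$$

The curves $\Sigma$ and $1/\Sigma$ meet only at $0$ and $\infty$, where $Je^{-2i\theta}$ has Gaussian decay. So (25) has a Hilbert–Schmidt kernel that is holomorphic in $(x,t)$ near every real point with $t>0$. By (a), its regularized Fredholm determinant is not identically zero. Hence $h$ and $u$ are meromorphic in $(x,t)$. We show that their real poles contain no arc, and so form a discrete set.

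Suppose that $u\simeq a(t)(x-X(t))^{-j}$ along an arc, with $j\ge1$ and real $a\ne0$. The second equation (1) gives $h=-u^2/2+O((x-X)^{-j})$. The first then gives

$$2(u^3)_x+u_{xxx}=O\big((x-X)^{-2j-1}\big).$$

This forces $j=1$ and $a^2=-1$, which is impossible. If $u$ has no pole on the arc, the second equation shows that $h$ has none.

An arc with $t$ constant would, by analyticity, make the whole line irregular. But replacing $x$ by $x-X$ multiplies the last integrand in (11) by $e^{2ikX}$. This factor is bounded by $1$ in $\Omega$ and tends to zero there as $X\to+\infty$. Thus $\|K\|\to0$, and every such line contains regular points. This completes the proof of the theorem. ∎

### F. The sharp step

For the discontinuous data of Ref. [15], matching $\psi$ and $\psi_x$ at $x=0$ gives

$$B=\frac{u_0(\alpha z-\bar\alpha)}{4k},\qquad A=\alpha z+\bar\alpha-B,\tag{26}$$

where $\alpha$ and $u_0=\mathcal U(\lambda_0,\vartheta_0)$ are the values at $x=t=0$.

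The estimates (9) need only bounded $h$ and bounded variation of $u$ on $[-\ell,\ell]$. They hold uniformly when the step is smoothed with these bounds fixed. As the smoothing width tends to zero, $A$ and $B$ converge locally uniformly to (26). The kernel of (25) then converges in Hilbert–Schmidt norm, by dominated convergence, locally uniformly in complex $(x,t)$.

The solutions for smoothed steps therefore converge, at each regular point with $t>0$, to the solution of (1) built from (26). We take this limit as the solution for the sharp step. Sections III B–D do not use the rapid decay of $R$, so (a)–(c) hold for it.

Since $|\alpha z-\bar\alpha|^2=z(2\lambda+2\lambda_0-u_0)$ for real $z$, the coefficient of the logarithm in (15) is elementary:

$$\nu_\xi=\frac1{2\pi}\log\left[\frac{u_0^2\,(2\lambda_\xi+2\lambda_0-u_0)}{32\,(\lambda_\xi^2-1)(\lambda_0-\lambda_\xi)}-1\right].$$

Through $u_0$, it depends on the phase at which the periodic wave is cut off. The Whitham solution does not contain this information.

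## IV. Conclusion

We have derived the trigonometric shock wave directly from the KB system, with an error estimate and with no restriction on the size of the junction or on the discrete spectrum. The shock occupies the rays whose stationary point lies in the interval where $|R|>1$. Its envelope and wavelength are those predicted in Ref. [15] and do not depend on the junction. Its phase (15) does depend on the junction and drifts logarithmically in time. The periodic wave ahead of the shock is shifted in phase by $2\sigma(\lambda_0)$.

We have not described the neighborhoods of the exceptional rays, which include the two edges of the shock. Nor have we excluded isolated singularities there or at intermediate times. Such singularities do occur for (1), as the rational solution $u=4xt/(x^4+t^2)$, $h=2x^2/(x^4+t^2)-u^2/2$ shows (compare Ref. [22]). Whether the sharp step produces any remains open.
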